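\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\backslash}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\setenumerate{label=\rm(\roman*)}

\title[Detachable sets in $3$-connected matroids]{A splitter theorem for detachable sets in $3$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a $3$-connected matroid with a $3$-connected minor $N$. A set is \emph{$N$-detachable} if its elements can all be deleted, or all be contracted, one at a time, while keeping $3$-connectivity and an $N$-minor. Brettell, Semple, and Toft (2024) found the obstructions for sets of size two when no minor is prescribed. We treat sets of every size, and every $N$ with at least four elements. If $M$ is not a wheel or a whirl, and a largest $N$-detachable set has size $k$, then all but $O(k)$ elements outside $N$ lie in disjoint fans whose ends are tied together, in $O(k)$ classes, by $4$-element circuits and cocircuits. A converse holds, so this structure determines $k$ up to a constant factor. We deduce a splitter theorem for detachable pairs that uses no $\Delta$-$Y$ exchange. We also show that, when $M$ is internally $4$-connected, $k=\Omega\big(\sqrt{|E(M)|-|E(N)|}\big)$, and that this order is best possible.
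\end{abstract}

\maketitle

\section{Introduction}

Inductive arguments about $3$-connected matroids usually rest on Tutte's Wheels-and-Whirls Theorem~\cite{Tutte} or on Seymour's Splitter Theorem~\cite{Seymour}. The first is a \emph{chain theorem}: unless $M$ is a wheel or a whirl, some element can be removed from a $3$-connected matroid $M$ without losing $3$-connectivity. The second is a \emph{splitter theorem}: the element can be chosen so that a copy of a given $3$-connected proper minor survives. This paper asks how many elements can be removed when all of them must be removed in the same way.

Let $M$ be a $3$-connected matroid. A set $X$ with $|E(M)-X|\ge4$ is \emph{detachable} if either $X$ is coindependent and $M\del X$ is $3$-connected, or $X$ is independent and $M/X$ is $3$-connected. Equivalently, the elements of $X$ can all be deleted, or all be contracted, one at a time, with a $3$-connected matroid at each stage. If the resulting matroid has a minor isomorphic to $N$, then $X$ is \emph{$N$-detachable}.

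Williams~\cite{Williams} studied detachable pairs in matroids without triangles or triads. Brettell, Semple, and Toft~\cite{BST} removed that hypothesis and obtained a complete list, which we abbreviate as follows.

\begin{theorem}[Brettell, Semple, and Toft 2024]\label{bst}
Let $M$ be a $3$-connected matroid with $|E(M)|\ge13$ and no detachable pair. Then $M$ or $M^*$ is a wheel, a whirl, an accordion, an even-fan-spike (possibly with tip and cotip), an even-fan-paddle, a triad-paddle (possibly hinged), a tri-paddle-copaddle, or one of four kinds of quasi-triad-paddle.
\end{theorem}

Apart from a few elements, each of these matroids consists of disjoint fans, possibly of length two or three, whose ends are linked by $4$-element circuits or cocircuits. We call such a configuration a \emph{fan system}. Informally, the pair of elements at each end of each fan is given a colour, and any two pairs of the same colour form a circuit or a cocircuit. The formal definition is in Section~\ref{systems}. Our main result is that fan systems are the only obstruction to detachable sets of any size, even when a minor has to be kept.

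\begin{theorem}\label{main}
Let $M$ be a $3$-connected matroid that is not a wheel or a whirl, and let $N$ be a $3$-connected minor of $M$ with $|E(N)|\ge4$. Let $k$ be the maximum size of an $N$-detachable set of $M$. Then both of the following hold:
\begin{enumerate}
\item $M$ has a fan system with at most $1250k$ colours that covers all but at most $45000k$ elements of $E(M)-E(N)$, and
\item if a fan system with $t$ colours covers all but $u$ elements of $E(M)-E(N)$, then every detachable set disjoint from $E(N)$ has size at most $2t+u$.
\end{enumerate}
\end{theorem}

The bounds do not depend on $N$, and the case $k=0$ is the Splitter Theorem. The two parts form an approximate min--max theorem. For each copy of $N$ in $M$, take the least possible value of $2t+u$; the largest of these values lies between $k$ and $47500k$. Taking $N$ to be $U_{2,4}$ or $M(K_4)$ gives the corresponding chain theorem.

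Theorem~\ref{bst} was presented in~\cite{BST} as a step towards a splitter theorem for detachable pairs in matroids that may have triangles or triads. From Theorem~\ref{main} we obtain such a theorem.

\begin{theorem}\label{pairs}
Let $M$ be a $3$-connected matroid, and let $N$ be a $3$-connected minor of $M$ with $|E(N)|\ge4$. Suppose that $M$ has no $N$-detachable pair. Then there is a collection $\cP$ of maximal fans of $M$, covering all but at most $2\cdot10^7$ elements of $E(M)-E(N)$, such that one of the following holds:
\begin{enumerate}
\item each member of $\cP$ has even length, and every union of members is $3$-separating,
\item in $M$ or in $M^*$, each member of $\cP$ is a triad or a $4$-element fan, and every union of members is $3$-separating, or
\item each member of $\cP$ is a triad or a triangle, and every union of the triads is $3$-separating, as is every union of the triangles.
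\end{enumerate}
\end{theorem}

Outcome (i) has the shape of the wheels, whirls, accordions, even-fan-spikes, and even-fan-paddles in Theorem~\ref{bst}. Outcome (ii) has the shape of the various triad-paddles, and (iii) that of the tri-paddle-copaddles. Thus prescribing a minor creates no new large obstructions. We have not optimised the constants, and we do not describe the uncovered elements. In particular, for pairs with no prescribed minor, Theorem~\ref{bst} remains the more precise statement, and an exact list for $N$-detachable pairs is still open.

For internally $4$-connected matroids, Theorem~\ref{main} gives the correct order of growth.

\begin{corollary}\label{i4c}
Let $M$ be an internally $4$-connected matroid with $|E(M)|\ge10$, and let $N$ be a $3$-connected minor of $M$ with $|E(N)|\ge4$. Then $M$ has an $N$-detachable set of size at least $\frac1{1600}\sqrt{|E(M)|-|E(N)|}$. This is best possible up to the constant, even for graphic matroids.
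\end{corollary}

Two earlier splitter theorems are close to ours. Brettell, Whittle, and Williams~\cite{BWW1,BWW2,BWW3} proved that if $|E(M)|-|E(N)|\ge10$, then either $M$ has an $N$-detachable pair after at most one $\Delta$-$Y$ or $Y$-$\Delta$ exchange, or all but at most one element of $E(M)-E(N)$ lie in a spike-like $3$-separator. Theorem~\ref{pairs} needs no exchange, at the price of a much larger constant. Geelen and van Zwam~\cite{GvZ} found an $N$-detachable set of size $k$ whenever the branch width of $M$ is at least $20k+2|E(N)|$; their $N$ need not be $3$-connected. Theorem~\ref{main} makes no assumption on branch width. In a different direction, Costalonga~\cite{Costalonga} finds many elements or lines that can be contracted individually, up to simplification, while keeping $3$-connectivity and $N$.

The paper is organised as follows. Section~\ref{systems} defines fan systems and proves Theorem~\ref{main}(ii). Sections~\ref{prelims} and~\ref{lemmas} collect the tools we need. The proof of Theorem~\ref{main}(i) has two independent parts. In Section~\ref{thinsec} we show that keeping $3$-connectivity costs only a constant factor more than keeping the matroid simple and cosimple. In Section~\ref{finding} we show that the obstruction to this weaker requirement is a fan system. Theorem~\ref{pairs} is proved in Section~\ref{pairsec}, and Corollary~\ref{i4c} in Section~\ref{i4csec}.

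\section{Matroids with no large detachable sets}\label{systems}

Throughout this section, $M$ is a $3$-connected matroid with at least five elements. A \emph{fan} of \emph{length} $n\ge2$ is a sequence $F=(e_1,\dots,e_n)$ of distinct elements whose consecutive triples are alternately triangles and triads. We also write $F$ for the underlying set. A fan is \emph{maximal} if this set is not properly contained in another fan. The elements $e_1$ and $e_n$ are the \emph{ends} of $F$, and the others are \emph{internal}. The sets $\{e_1,e_2\}$ and $\{e_{n-1},e_n\}$ are the \emph{end pairs}.

If $n\ge3$, then the end $e_1$ and the end pair $\{e_1,e_2\}$ have \emph{triad type} or \emph{triangle type} according as $\{e_1,e_2,e_3\}$ is a triad or a triangle, and similarly at the other end. If $n=2$, then $F$ counts twice as an end pair, once with each type. Observe that each element of a fan lies in a triangle of the fan or in a triad-type end pair, and dually.

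A \emph{fan system} is a collection $\cF$ of pairwise disjoint fans, each with a fixed ordering, together with a colouring of their end pairs, such that
\begin{enumerate}
\item the two end pairs of a fan have different colours, and
\item if two end pairs have the same colour, then either both have triad type and their union is a circuit, or both have triangle type and their union is a cocircuit.
\end{enumerate}
This notion is self-dual. The legs of a tipless spike form a fan system with two colours, and so do the triads of $M(K_{3,m})$ at the vertices of the $m$-vertex class.

A set $X$ is \emph{thin} in a matroid $K$ if every circuit has at least three elements outside $X$. Equivalently, $X$ is independent and $K/X$ is simple. A thin set of $K^*$ is \emph{cothin} in $K$. Every detachable set is thin or cothin, so the next lemma proves Theorem~\ref{main}(ii).

\begin{lemma}\label{converse}
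A fan system with $t$ colours covers at most $2t$ elements of any thin or cothin set.
\end{lemma}

\begin{proof}
By duality, consider a thin set $X$. It avoids every triangle, so each covered element of $X$ lies in a triad-type end pair. It has at most one element in any $4$-element circuit, so it meets at most one such end pair of each colour.
\end{proof}

Recall that $\lambda(X)=r(X)+r^*(X)-|X|$, and that $X$ is \emph{$j$-separating} if $\lambda(X)<j$. Adding an element $e$ to $X$ changes $\lambda(X)$ by $1$, $0$, or $-1$ according as $e$ lies in neither, exactly one, or both of $\cl(X)$ and $\cl^*(X)$. We use this freely.

\begin{lemma}\label{pieces}
In a fan system, every union of members having the same two colours is $3$-separating.
\end{lemma}

\begin{proof}
A single fan is $3$-separating. Let $U$ be a non-empty $3$-separating union of such members, and let $(e_1,\dots,e_n)$ be a further one. Add $e_1,\dots,e_n$ to $U$ in order. Each element after $e_1$ is in the closure or the coclosure of the preceding set, and $e_n$ is in both. So the final set is $3$-separating.
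\end{proof}

In the language of~\cite{OSW}, the members with two given colours behave as petals of an anemone. Thus Theorem~\ref{main} places all but $O(k)$ elements of $E(M)-E(N)$ in $O(k^2)$ disjoint $3$-separating sets of this form. The graphs in Section~\ref{i4csec} show that quadratically many may be needed.

\section{Preliminaries}\label{prelims}

Undefined terminology is as in Oxley~\cite{Oxley}. We regard $U_{2,4}$ as a whirl. From now on, $N$ is a $3$-connected matroid with at least four elements, and an \emph{$N$-minor} is a minor isomorphic to $N$. An element $e$ of a $3$-connected matroid $M$ is \emph{essential} if neither $M\del e$ nor $M/e$ is $3$-connected. \emph{Orthogonality} is the fact that a circuit and a cocircuit never have exactly one common element. A reference to a lemma includes its dual.

\subsection*{Connectivity}
If $Y\subseteq\cl(X)-X$, then $r(Y)\le\lambda(X)$. If two $3$-separating sets of a $3$-connected matroid have at least two common elements, then their union is $3$-separating; we call this \emph{uncrossing}. The next lemma is~\cite[Proposition~8.2.7]{Oxley}.

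\begin{lemma}\label{extension}
If $K\del e$ is $3$-connected with at least four elements, then $K$ is $3$-connected, unless $e$ is a loop, a coloop, or in a parallel pair.
\end{lemma}

So a simple matroid is $3$-connected if it has a spanning $3$-connected restriction with at least four elements. In particular, subsets of detachable sets are detachable. The next four results are due to Bixby~\cite{Bixby}, Tutte~\cite{Tutte}, Lemos~\cite{Lemos}, and Whittle~\cite[Lemma~3.8]{Whittle}, respectively.

\begin{lemma}\label{known}
Let $M$ be a $3$-connected matroid with at least five elements.
\begin{enumerate}
\item \textup{(Bixby's Lemma)} For each element $e$, at least one of $M\del e$ and $M/e$ has no $2$-separation in which both sides have at least three elements.
\item \textup{(Tutte's Triangle Lemma)} If $e$ and $f$ are distinct elements of a triad, and neither $M/e$ nor $M/f$ is $3$-connected, then $e$ is in a triangle.
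\item If $Q$ is a cocircuit such that $M/e$ is $3$-connected for no $e\in Q$, then $Q$ meets a triangle.
\item If $e$ is in a quad, that is, a $4$-element circuit-cocircuit, and $e$ is in no triangle, then $M/e$ is $3$-connected.
\end{enumerate}
\end{lemma}

\subsection*{Fans}
For the following facts, see Oxley and Wu~\cite{OW} and~\cite[Section~4]{BST}.

\begin{lemma}\label{fans}
Let $M$ be a $3$-connected matroid with at least four elements that is not a wheel or a whirl, and let $F$ be a maximal fan of length at least three. Then $|E(M)-F|\ge2$, and
\begin{enumerate}
\item $F$ has an ordering whose ends are not essential,
\item if $|F|\ge4$, then a triad-type end of $F$ is in no triangle, and a triangle-type end is in no triad, and
\item if $|F|\ge4$, then an internal element of $F$ is in no other maximal fan, unless $|F|=5$, in which case it is in at most two others.
\end{enumerate}
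\end{lemma}

\begin{lemma}\label{fanend}
Let $M$ be as in Lemma~\ref{fans}, and let $e$ be a triad-type end of a fan $F$ of length at least three. Then $e\notin\cl(F-e)$.
\end{lemma}

\begin{proof}
Otherwise $e\in\cl(F-e)\cap\cl^*(F-e)$, so $\lambda(F)\le1$, although $|E(M)-F|\ge2$.
\end{proof}

\subsection*{Keeping a minor}
We use labellings and switches in the manner of~\cite{BWW3}. An \emph{$N$-labelling} of a matroid $K$ is a pair $(C,D)$ of disjoint sets such that $C$ is independent, $D$ is coindependent, and $K/C\del D\cong N$. The elements of $C\cup D$ are \emph{labelled}, and the others are \emph{unlabelled}.

\begin{lemma}\label{switch}
Let $(C,D)$ be an $N$-labelling of $K$.
\begin{enumerate}
\item A dependent set that avoids $D$ has at least three unlabelled elements.
\item Let $T$ be a $3$-element union of circuits, and let $c\in T\cap C$. Then $T$ meets $D$, and interchanging the roles of the two elements of $T-c$ gives an $N$-labelling.
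\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $C$ is independent and $N$ is simple. In (ii), $T$ meets $D$ by (i). In $K/c$, the elements of $T-c$ are parallel or are both loops, so transposing them is an automorphism of $K/c$.
\end{proof}

We call the operation in (ii), or its dual, a \emph{switch}.

\begin{lemma}\label{slide}
Let $(C,D)$ be an $N$-labelling of $K$. Let $F=(e_1,\dots,e_n)$, with $n\ge4$, be a sequence of distinct elements whose consecutive triples are alternately unions of cocircuits and unions of circuits, beginning with a union of cocircuits. Suppose that one of $e_2,\dots,e_{n-1}$ is labelled. Then there is an $N$-labelling $(C',D')$ with $e_1\in C'$ that agrees with $(C,D)$ outside $F$, and in which at most four elements of $C\cup D$ are unlabelled.
\end{lemma}

\begin{proof}
Replace $F$ by its shortest initial segment satisfying the hypotheses. Then $F$ has at most four labelled elements, so it suffices to put $e_1$ in $C$ by switches within $F$.

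Consider four consecutive elements, and suppose that one of the middle two is labelled. These two lie together in a triple of each kind. So, after at most one switch, one of them is in $C$ and the other is in $D$. Moving this window towards $e_1$, we arrange that one of $e_2$ and $e_3$ is in $C$ and the other is in $D$. One more switch puts $e_1$ in $C$.
\end{proof}

\begin{lemma}\label{twosum}
Let $K$ be a connected matroid with an $N$-labelling $(C,D)$. Let $A$ be a $2$-separating set with $|A|\ge2$ and at most one unlabelled element. Let $e\in A$, and suppose that $K'\in\{K\del e,K/e\}$ is connected. Then an $N$-minor of $K'$ can be obtained by contracting $C-A$, deleting $D-A$, and removing some elements of $A-e$.
\end{lemma}

\begin{proof}
Write $K$ as the $2$-sum of $K_A$ and $K_B$, where $E(K_A)=A\cup p$ and $p$ is the basepoint. As $N$ is connected, removing the labelled elements of $A$ from $K$ gives $K_B\del p$, or $K_B/p$, or $K_B$ with $p$ renamed. Since $K'$ is connected and $A-e\ne\emptyset$, the corresponding minor $K_A\del e$ or $K_A/e$ has a circuit properly containing $\{p\}$. So, by removing elements of $A-e$ from $K'$, we can obtain $K_B$ with $p$ renamed. The lemma follows.
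\end{proof}

\section{Connectivity lemmas}\label{lemmas}

Let $M$ be a $3$-connected matroid with an $N$-minor. Let $\gamma(M)$ be the maximum size of an independent set $X$ such that $M/X$ is $3$-connected with an $N$-minor. Define $\delta(M)$ in the same way for deletion of a coindependent set. The first lemma is in the spirit of Lemos and Oxley~\cite{LO}.

\begin{lemma}\label{lifting}
Let $C$ be an independent set such that $M/C$ is $3$-connected with an $N$-minor. Then $\gamma(M/C)\le\gamma(M)-|C|$ and $\delta(M/C)\le\delta(M)+2|C|$.
\end{lemma}

\begin{proof}
The first inequality is clear. For the second, by induction and duality, it suffices to prove the following. Suppose that $M\del d$ is $3$-connected, $X$ is independent in $M\del d$, and $M\del d/X$ is $3$-connected with at least four elements. Then $M/X'$ is $3$-connected for some $X'\subseteq X$ with $|X'|\ge|X|-2$.

By Lemma~\ref{extension}, we only need every circuit containing $d$ to have at least three elements outside $X'$. If $X'=X$ fails, then $d\in\cl(B)$ for some $B$ with $X\subseteq B\subseteq E(M)-d$ and $|B-X|\le1$. As $M\del d/X$ is simple, $B$ is independent and $\cl(B)=B\cup d$. Let $Q$ be the unique circuit in $B\cup d$. Remove at most two elements from $X$ to obtain $X'$ with $|Q-X'|\ge3$. A circuit containing $d$ with at most two elements outside $X'$ would lie in $\cl(X'\cup d)\subseteq B\cup d$, and so would equal $Q$. Hence there is no such circuit.
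\end{proof}

Oxley~\cite{OxleyEss} studied $3$-separating sets of essential elements in general. We need one special situation.

\begin{lemma}\label{local}
Let $M$ be a $3$-connected matroid, and let $(A,B)$ be a partition of $E(M)$ such that $|A|,|B|\ge3$, $\lambda(A)=2$, and $A\cap\cl(B)=\emptyset$. If some $w\in B\cap\cl(A)$ is in no triangle, then $A$ has an element that is not essential.
\end{lemma}

\begin{proof}
Note that $M$ is not a wheel or a whirl. Let $G=B\cap\cl(A)$ and $G^*=B\cap\cl^*(A)$. These sets are disjoint, as $M$ is $3$-connected. Let $S\subseteq G^*$ with $|S|\le2$. Then $S$ consists of coloops of $M|B$, and $E(M)-S$ is spanning. Thus
\[
r(G)\le r(A)+r(B-S)-r(M)=2-|S|.
\]
Since $w\in G$ and $w$ is in no triangle, it follows that $G\cup G^*$ has at most one element other than $w$.

Suppose that every element of $A$ is essential. First assume that $A$ is independent. Then $r^*(A)=2$, so $A$ contains a triad $T$. By Tutte's Triangle Lemma, each element of $T$ is in a triangle. Each such triangle consists of two elements of $T$ and the unique element of $G-w$. Hence $r(T)=2$, a contradiction.

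So some element $e$ lies in a circuit contained in $A$. Then $e\notin\cl(B)\cup\cl^*(B)$. By Bixby's Lemma, $e$ is in a triangle or a triad. By Lemma~\ref{fans}(i), $e$ is therefore in a fan whose ends are in $B$. The triple of this fan centred at $e$ has another element in $A$. So the maximal interval of the fan that contains $e$ and lies in $A$ has at least two elements. The element just before this interval, and the element just after it, each form a triangle or a triad with two elements of $A$. They are thus distinct elements of $(G\cup G^*)-w$, a contradiction.
\end{proof}

We finish with two counting lemmas. The first is folklore.

\begin{lemma}\label{digraph}
Every finite loopless digraph has a stable set $I$ such that at least half of the vertices are in $I$ or are out-neighbours of vertices in $I$.
\end{lemma}

\begin{proof}
Choose a vertex with at least as many out-neighbours as in-neighbours. Put it in $I$, remove it together with all of its neighbours, and apply induction.
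\end{proof}

\begin{lemma}\label{order}
Let $M$ be a matroid, let $Z\subseteq E(M)$, and linearly order $E(M)-Z$. At most $|Z|$ elements are both the last element outside $Z$ of some circuit and the first element outside $Z$ of some cocircuit.
\end{lemma}

\begin{proof}
Let $P$ run through the initial segments of the order. The non-negative quantity $r(P\cup Z)-r(P)$ starts at $r(Z)$ and never increases. If $e$ is as in the statement and $P$ is its set of predecessors, then $e\in\cl(P\cup Z)$, while $e\notin\cl(P)$ by orthogonality. So the quantity drops when $e$ is added.
\end{proof}

\section{Thin sets}\label{thinsec}

In this section we reduce the problem to one about parallel and series pairs.

\begin{theorem}\label{thin}
Let $M$ be a $3$-connected matroid with an $N$-minor, and let $k$ be the maximum size of an $N$-detachable set. If $W$ is thin in $M$ and $M/W$ has an $N$-minor, then $|W|\le77k$.
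\end{theorem}

We fix some notation for the proof. Let $W_0$ be a maximal subset of $W$ such that $M_0=M/W_0$ is $3$-connected, and let $W_1=W-W_0$. Then $|W_0|\le k$, and $W_1$ is thin in $M_0$. By Lemma~\ref{lifting}, $\gamma(M_0)\le k$ and $\delta(M_0)\le3k$. Fix an $N$-minor $N_0$ of $M_0/W_1$.

Let $w\in W_1$. Then $M_0/w$ has a $2$-separation, and one side has at most one element of $N_0$. Choose a minimal set $A_w\subseteq E(M_0)-w$ such that $\lambda_{M_0/w}(A_w)\le1$, $|A_w|\ge2$, and $|A_w\cap E(N_0)|\le1$. In $M_0$, we have
\begin{equation}\label{sides}
\begin{gathered}
\lambda(A_w)=2,\qquad w\in\cl(A_w),\\
|A_w-W_1|\ge3,\qquad A_w\cap\cl(E(M_0)-A_w)=\emptyset.
\end{gathered}
\end{equation}
The first two statements hold as $M_0$ is $3$-connected. The third follows from the second, as $W_1$ is thin. The last follows from the third and the minimality of $A_w$.

Apply Lemma~\ref{digraph} to the digraph on $W_1$ with an arc from $w$ to $w'$ whenever $w'\in A_w$. We obtain $I\subseteq W_1$ such that $A_x\cap I=\emptyset$ for all $x\in I$, and
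\begin{equation}\label{half}
|W_1|\le2(|I|+|J|),\qquad\text{where } J=W_1\cap\bigcup_{x\in I}A_x.
\end{equation}

Call a $3$-connected minor $M'$ of $M_0$ \emph{admissible} if $I\subseteq E(M')$ and $M'/I$ has an $N$-minor $N'$ with $|A_x\cap E(N')|\le1$ for all $x\in I$. So $M_0$ is admissible.

\begin{lemma}\label{admissible}
Let $M'$ be admissible, let $x\in I$, and suppose that $A=A_x\cap E(M')$ has at least two elements. Let $e\in\cl^*_{M'}(A)-I$. If $M''\in\{M'\del e,M'/e\}$ is $3$-connected, then it is admissible.
\end{lemma}

\begin{proof}
A $2$-separating set of a matroid never contains exactly two elements of an $N$-minor. The set $A\cup e$ is $2$-separating in $M'/x$, so it has at most one element of $N'$. Both $M'/x$ and $M''/x$ are connected. By Lemma~\ref{twosum}, $M''/I$ has an $N$-minor $N''$ with at most one element outside $E(N')$. For each $y\in I$, the set $A_y\cap E(M'')$ is $2$-separating in $M''/y$ and has at most two elements of $N''$. So it has at most one.
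\end{proof}

\subsection*{The size of $J$}

\begin{lemma}\label{boundJ}
$|J|\le24k$.
\end{lemma}

\begin{proof}
Delete elements of $J$ from $M_0$, one at a time, for as long as $3$-connectivity can be kept. Let $Y$ be the set deleted, and let $M_1=M_0\del Y$. By \eqref{sides} and Lemma~\ref{admissible}, $M_1$ is admissible. Hence $|Y|\le3k$, and $\gamma(M_1)\le7k$ by Lemma~\ref{lifting}. For $w\in W_1-Y$, the matroid $M_0/w$ is simple and not $3$-connected. By Lemma~\ref{extension}, the same is true of $M_1/w$.

Let $w\in J-Y$, and choose $x\in I$ with $w\in A_x$. As $M_1/w$ is simple and cosimple, it has a $2$-separation with both sides of size at least three. By Bixby's Lemma, $M_1\del w$ has no such separation. But $M_1\del w$ is not $3$-connected, so $w$ lies in a triad $T_w$ of $M_1$. Moreover,
\begin{equation}\label{twoinside}
|T_w\cap A_x|\ge2.
\end{equation}
Otherwise $w\in\cl^*_{M_1}(E(M_1)-A_x)$, so $E(M_1)-A_x$ is $2$-separating in $M_1\del w$, although both this set and its complement have at least three elements.

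We now maintain an independent set $U$ of $M_1$ and a set $J'\subseteq J-Y$ such that $M'=M_1/U$ is admissible, $T_w\cap U=\emptyset$ for all $w\in J'$, and $J'$ is thin in $M'$. Initially $U=\emptyset$ and $J'=J-Y$. We show that, if $J'\neq\emptyset$, then we can add one element to $U$ while removing at most three from $J'$. Since $|U|\le7k$ throughout, this gives $|J|\le3k+21k$.

By Lemma~\ref{extension}, $M'/w$ is not $3$-connected for any $w\in W_1\cap E(M')$. No triangle of $M'$ meets $J'$, so $J'$ is coindependent in $M'$ by Lemma~\ref{known}(iii). Let $V=\bigcup_{w\in J'}(T_w-w)$. Then $J'\subseteq\cl^*_{M'}(V)$, so $|V|\ge|J'|$. Hence some $u\in V$ lies in $T_w-w$ for at most two elements $w\in J'$. Choose one of them, and write $T_w=\{w,u,v\}$. By Tutte's Triangle Lemma, $M'/u$ is $3$-connected, so $u\notin W_1$. By \eqref{twoinside} and Lemma~\ref{admissible}, $M'/u$ is admissible.

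Consider a circuit $Q$ of $M'$ with at most two elements outside $(J'-w)\cup u$. As $J'$ is thin, $Q$ contains $u$, avoids $w$, and has exactly three elements outside $J'$. By orthogonality, $Q-J'=\{u,v,y\}$ for some $y$. There is at most one such $Q$. Indeed, eliminating $v$ from two of them gives a circuit that avoids $u$, by orthogonality with $T_w$, and so has at most two elements outside $J'$. If $Q$ exists, then it is not a triangle, as $M'/u$ is $3$-connected, so it contains some $w'\in J'$.

Add $u$ to $U$. Remove from $J'$ the at most two elements whose triads contain $u$, and also remove $w'$ if it is defined. The remaining set is thin in $M'/u$, as required.
\end{proof}

\subsection*{The size of $I$}
Here we remove one element from each of many sets $A_x$. A similar strategy is used in~\cite{GvZ}, where a tangle keeps the sets apart. In our setting, the thinness of $I$ does this.

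\begin{lemma}\label{overlap}
For each $x\in I$, the set $A_x$ meets $A_y$ for at most one $y\in I-x$.
\end{lemma}

\begin{proof}
We work in $M_0$, with ground set $E$. Suppose that $A_x\cap A_y=\{e\}$. Applying submodularity of the rank function to the pairs $(A_x\cup x,E-A_y)$ and $(E-A_x,A_y)$ gives
\[
\lambda_{M_0/x}(A_x-e)+\lambda(A_y-e)\le\lambda_{M_0/x}(A_x)+\lambda(A_y)\le3.
\]
Since $\lambda(A_y-e)\ge2$, this contradicts the minimality of $A_x$. So if two of the sets meet, then they have at least two common elements. Suppose that $A_x$ meets both $A_y$ and $A_z$, for distinct $x,y,z\in I$. By uncrossing, $A_x\cup A_y\cup A_z$ is $3$-separating. But it avoids and spans the independent set $\{x,y,z\}$, a contradiction.
\end{proof}

\begin{lemma}\label{boundI}
$|I|\le14k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{overlap}, there is a set $I'\subseteq I$ with $|I'|\ge|I|/2$ such that the sets $A_x$ with $x\in I'$ are pairwise disjoint. Call these sets \emph{regions}. Starting with $M_0$, contract elements one at a time, each from a region not used before, for as long as $3$-connectivity can be kept. Then delete elements in the same manner, again from regions not used before. Let $U$ and $Y$ be the sets contracted and deleted, let $M_1=M_0/U$, and let $M_2=M_1\del Y$. By Lemma~\ref{admissible}, both matroids are admissible. So $|W_0\cup U|\le k$, and $|Y|\le3k$ by Lemma~\ref{lifting}.

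Let $I''$ consist of those $w\in I'$ for which $A_w$ avoids $U\cup Y$. It suffices to prove that $|I''|\le3|U|$, for then $|I'|\le7k$.

We first show that each $w\in I''$ is in a triangle of $M_1$. Suppose not. The last property in \eqref{sides} is preserved when elements outside the region are removed. So Lemma~\ref{local} applies to $A_w$ in $M_2$, and gives an element $e\in A_w$ that is not essential in $M_2$. By the choice of $Y$, the matroid $M_2/e$ is $3$-connected. By the choice of $U$, the matroid $M_1/e$ is not. By Lemma~\ref{extension}, $e$ is in a triangle of $M_1$ that meets $Y$. This triangle meets two regions that avoid $U$. By the last property in \eqref{sides}, it has at least two elements in each, which is impossible.

Let $S$ be the union of the sets $\cl_{M_0/I}(A_x)$ over all regions $A_x$ that meet $U$. As $M_0/I$ is simple and $\lambda_{M_0/I}(A_x)\le1$, each such closure has at most one element outside $A_x$. So it has connectivity at most three in $M_0$, and hence $\lambda_{M_0}(S)\le3|U|$. The set $I''$ is independent and avoids $S$, so it remains to show that $I''\subseteq\cl_{M_0}(S)$.

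Let $w\in I''$. By the above, $M_0$ has a circuit $Q=\{w,y,z\}\cup U'$ with $U'\subseteq U$ and $y,z\notin U$. Since $w$ is in no triangle of $M_0$, we have $U'\neq\emptyset$. By \eqref{sides}, each region meeting $U'$ contains $y$ or $z$. If $y,z\in S$, then $w\in\cl(S)$. So suppose that $z\notin S$. Then $U'=\{u\}$, where $u$ and $y$ lie in the same region $A_x$. As $I$ is thin, $z\notin I$. But now $Q$ shows that $z\in\cl_{M_0/I}(A_x)\subseteq S$, a contradiction.
\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thin}]
By \eqref{half} and Lemmas~\ref{boundJ} and~\ref{boundI}, we have $|W|\le k+2(14k+24k)=77k$.
\end{proof}

\section{Finding a fan system}\label{finding}

In this section we prove the following theorem, and then deduce Theorem~\ref{main}.

\begin{theorem}\label{structure}
Let $M$ be a $3$-connected matroid that is not a wheel or a whirl, and let $N$ be a minor of $M$. Suppose that $|X|\le s$ whenever $X$ is thin and $M/X$ has an $N$-minor, and whenever $X$ is cothin and $M\del X$ has an $N$-minor. Then $M$ has a fan system with at most $16s$ colours that covers all but at most $584s$ elements of $E(M)-E(N)$.
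\end{theorem}

\subsection*{Traces}
Choose a set $Z\subseteq E(M)$, pairwise disjoint subsets $C_1$, $C_2$, $D_1$, $D_2$ of $Z$, and an $N$-labelling $(C,D)$ of
\[
K=M/(C_1\cup C_2)\del(D_1\cup D_2)
\]
such that the following hold, where $R=E(M)-Z$ and $m=|E(M)-E(K)|$:
\begin{enumerate}[label=\rm(Z\arabic*)]
\item $C_1$ and $C_2$ are thin in $M$, and $D_1$ and $D_2$ are cothin in $M$,
\item $|Z|\le|C_1|+|D_1|+3|C_2|+3|D_2|$,
\item $(M/C_2)|R=M|R$ and $(M^*/D_2)|R=M^*|R$, and
\item at most $4m$ unlabelled elements of $K$ lie outside $E(N)$.
\end{enumerate}
This is possible with $Z=\emptyset$. We make the choice so that $m$ is maximum. Each of the four subsets has size at most $s$, so $m\le4s$ and $|Z|\le8s$. Note that $C$ is independent in $M$, that $D$ is coindependent in $M$, and that the set-up is self-dual.

A \emph{circuit trace} is a set $T\cap R$, where $T$ is a triangle of $M/C_i$ for some $i\in\{1,2\}$. A \emph{cocircuit trace} is a set $T\cap R$, where $T$ is a triad of $M\del D_i$. In both cases, the trace is \emph{strong} if we can take $i=2$. Each circuit trace is the intersection of $R$ with a circuit of $M$. A $3$-element circuit trace is a union of circuits of $K$, so we can switch on it. By (Z3), the $3$-element strong circuit traces are precisely the triangles of $M$ contained in $R$. The dual statements also hold.

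An element $e\in R$ is \emph{ready for contraction} if $K$ has an $N$-labelling $(C',D')$ with $e\in C'$ in which at most four elements of $C\cup D$ are unlabelled. This is so, in particular, if at most four switches put $e$ in $C$. We define \emph{ready for deletion} dually.

\begin{lemma}\label{ready}
Let $e\in R$ be ready for contraction. Then $e$ is in a circuit trace. If $e$ is in a cocircuit trace, then $e$ is in a strong circuit trace.
\end{lemma}

\begin{proof}
If $e$ is in no triangle of $M/C_1$, then $C_1\cup e$ is thin. Adding $e$ to $C_1$ and $Z$, and using the labelling $(C'-e,D')$ of $K/e$, contradicts the maximality of $m$.

Suppose that $e$ is in a cocircuit trace $T^*$, but in no triangle of $M/C_2$. Add $e$ to $C_2$, add $T^*$ to $Z$, and again use $(C'-e,D')$. Then (Z1), (Z2), and (Z4) hold. By orthogonality, $e\notin\cl_M(R-T^*)$. Therefore
\[
(M/C_2/e)|(R-T^*)=((M|R)/e)|(R-T^*)=M|(R-T^*).
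\]
So (Z3) holds too, and we have the same contradiction.
\end{proof}

Traces need not behave like triangles and triads, but the exceptions are few. An element $e$ is \emph{bad} if $T\cap T^*=\{e\}$ for some circuit trace $T$ and cocircuit trace $T^*$. A $2$-element circuit trace is \emph{deficient} if it meets $C$ and avoids $D$. A $2$-element cocircuit trace is \emph{deficient} if it meets $D$ and avoids $C$. Let $Z'$ consist of $Z$, the bad elements, and the elements of deficient traces. To bound $|Z'|$, we use a random ordering, as in the usual proof of Bollob\'as's set-pairs inequality~\cite{Bollobas}.

\begin{lemma}\label{few}
There are at most $12|Z|$ bad elements, and $|Z'|\le21|Z|$.
\end{lemma}

\begin{proof}
Let $e$ be bad, with $T\cap T^*=\{e\}$. If $|T|=|T^*|=3$, then $T$ and $T^*$ extend to a circuit within some $T\cup C_i$ and a cocircuit within some $T^*\cup D_j$, contradicting orthogonality. So $|T|+|T^*|\le5$. In a uniformly random ordering of $R$, the probability that $e$ is last in $T$ and first in $T^*$ is
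\[
\frac{(|T|-1)!\,(|T^*|-1)!}{(|T|+|T^*|-1)!}\ge\frac1{12}.
\]
The first statement now follows from Lemma~\ref{order}.

Fix $z\in Z$ and $i\in\{1,2\}$. Suppose that two triangles of $M/C_i$ containing $z$ have distinct deficient traces. By circuit elimination, the union of these traces is dependent in $M/C_i$, and hence in $K$. This contradicts Lemma~\ref{switch}(i). By duality, there are at most $4|Z|$ deficient traces in all. So $|Z'|\le(1+12+8)|Z|$.
\end{proof}

\subsection*{Closed fans}
A fan $F\subseteq R$ of $M$ is \emph{closed} if each of its elements lies in a strong circuit trace and in a strong cocircuit trace, both contained in $F$ and of size at least two. By orthogonality,
\begin{equation}\label{orth}
\text{no circuit or cocircuit of $M$ within $R$ meets a closed fan exactly once.}
\end{equation}
Let $\cF$ be a maximal collection of pairwise disjoint closed fans, and let $L$ be the set of elements of $R$ that it does not cover.

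\begin{lemma}\label{colours}
After at most $|Z|$ fans of length four are discarded, $\cF$ can be made into a fan system with at most $2|Z|$ colours. In particular, if $\cF\neq\emptyset$, then $Z\neq\emptyset$.
\end{lemma}

\begin{proof}
We want to order each member so that its triad-type end pairs are strong circuit traces and its triangle-type end pairs are strong cocircuit traces. This is automatic for members of length two. Let $F=(e_1,\dots,e_n)\in\cF$, where $n\ge3$, and suppose that $e_1$ has triad type. By Lemma~\ref{fanend}, a strong circuit trace in $F$ containing $e_1$ is not a triangle. By orthogonality, it is $\{e_1,e_2\}$ or $\{e_1,e_3\}$, and it is $\{e_1,e_2\}$ if $n\ge5$. If $n=3$, then the same argument applies to each element of $F$, so at least two of its pairs are strong circuit traces.

By duality, the desired ordering exists unless $n=4$ and, for some ordering, $\{e_1,e_2\}$ is a circuit trace and $\{e_2,e_4\}$ is a cocircuit trace. Order $R$ so that $e_1<e_2<e_4$ in each such fan. By Lemma~\ref{order}, there are at most $|Z|$ of these fans, and we discard them.

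For each triad-type end pair $P$, choose $z\in Z$ such that $P\cup z$ is a triangle of $M/C_2$, and give $P$ the colour $z$. Colour the triangle-type end pairs dually, using a disjoint copy of $Z$. Suppose that distinct triad-type end pairs $P$ and $P'$ have the same colour. Then $P\cup P'$ is dependent in $M/C_2$, so it contains a circuit of $M$ by (Z3). This circuit has at least three elements. By Lemma~\ref{fanend}, $P$ and $P'$ belong to different fans. By \eqref{orth}, the circuit is $P\cup P'$. The dual argument completes the proof.
\end{proof}

\begin{lemma}\label{notriad}
No triad of $M$ contained in $L$ both meets $D$ and has at least two elements outside $Z'$.
\end{lemma}

\begin{proof}
Suppose that $T^*=\{u,a,b\}$ is such a triad, with $u\in D$. By Lemma~\ref{switch}, $T^*$ meets $C$. We contradict the maximality of $\cF$ by finding a closed fan in $L$. Note that, by \eqref{orth}, a triangle or triad in $R$ with two elements in $L$ is contained in $L$.

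First assume that $T^*$ meets no triangle contained in $R$. By orthogonality, each strong circuit trace meeting $T^*$ is a $2$-element subset of $T^*$. Both $a$ and $b$ are ready for contraction, so each is in such a trace by Lemma~\ref{ready}. If $u$ is too, then $T^*$ is closed. Otherwise $\{a,b\}$ is a circuit trace and $u$ is not ready for contraction. The latter implies that $a,b\notin D$. So $\{a,b\}$ is deficient, and $a,b\in Z'$, a contradiction.

Now assume that $T^*$ meets a triangle contained in $R$. Their union is a $4$-element fan in $L$. It has a labelled internal element, as $T^*$ has two labelled elements. Let $F=(e_1,\dots,e_n)$ be a longest fan in $L$ with a labelled internal element, so $n\ge4$. We show that $F$ is closed. By symmetry and duality, it suffices to show that if $e_1$ has triad type, then it is in a strong circuit trace contained in $F$ of size at least two.

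By Lemma~\ref{slide}, $e_1$ is ready for contraction. So it is in a strong circuit trace $T$ by Lemma~\ref{ready}. By orthogonality, $T$ contains $e_2$ or $e_3$. Suppose that $T$ has an element $y\notin F$. Then $T$ is a triangle of $M$ contained in $L$. If $n\ge5$, then $e_3\notin T$ by orthogonality with $\{e_3,e_4,e_5\}$. If $n=4$, then we may interchange $e_2$ and $e_3$. So we may assume that $T=\{y,e_1,e_2\}$, and then $(y,e_1,\dots,e_n)$ contradicts the choice of $F$. Thus $T\subseteq F$.
\end{proof}

\begin{lemma}\label{leftover}
$|C\cap L|\le33|Z|$.
\end{lemma}

\begin{proof}
As $C$ is independent in $M$, at most $21|Z|$ of its elements lie in $\cl_M(Z')$. Let $e\in(C\cap L)-\cl_M(Z')$. We show that there are at most $12|Z|$ possibilities for $e$.

Consider any circuit trace $T$ containing $e$. As $e\notin\cl_M(Z')$, there is an element $u\in(T-e)-Z'$. If $|T|=2$, then $T$ is not deficient, so $u\in D$. If $|T|=3$, then at most one switch puts $u$ in $D$. So $u$ is ready for deletion. We also have the following.
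\begin{enumerate}[label=$(\ast)$]
\item If $T=\{e,u,v\}$, and some cocircuit trace $T^*$ contains $u$ but not $e$, then $e$ is ready for deletion.
\end{enumerate}
To see this, note that $v\in T^*$, as $u$ is not bad. One of $u$ and $v$ is in $D$, by Lemma~\ref{switch}. If $|T^*|=2$, then the other is in $C$, as $T^*$ is not deficient. If $|T^*|=3$, then this can be arranged by at most one switch. A switch on $T$ now puts $e$ in $D$, proving $(\ast)$.

By Lemma~\ref{ready}, $e$ is in a circuit trace $T$, and the corresponding element $u$ is in a cocircuit trace. If this cocircuit trace avoids $e$, then $|T|=3$, as $u$ is not bad, and so $e$ is ready for deletion by $(\ast)$. Either way, $e$ is in a cocircuit trace. So, by Lemma~\ref{ready} again, we may take $T$ to be strong. We choose $u$ for this $T$.

Suppose that $T=\{e,u\}$. Then $u\in D$. Each cocircuit trace containing $u$ contains $e$, as $u$ is not bad, so $u$ is in no member of $\cF$. Thus $T\subseteq L$. By Lemma~\ref{ready}, $u$ is in a strong cocircuit trace $T^*$. If $T^*=T$, then $T$ is a closed fan in $L$. Otherwise $T^*$ is a triad, which lies in $L$ by \eqref{orth}, contrary to Lemma~\ref{notriad}. So this case does not occur.

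Hence $T=\{e,u,v\}$ is a triangle of $M$. By the dual of Lemma~\ref{notriad}, $T\not\subseteq L$. So, by \eqref{orth}, $\{u,v\}\subseteq F$ for some $F\in\cF$. As $u$ is in a cocircuit trace contained in $F$, it follows from $(\ast)$ and Lemma~\ref{ready} that $e$ is in a strong cocircuit trace $T^*_e$. By orthogonality, $T^*_e$ contains $u$ or $v$.

If $|T^*_e|=3$, then $T_e^*-e\subseteq F$ by \eqref{orth}, so $e\in\cl_M(F)\cap\cl_M^*(F)$. Then $\lambda_M(F\cup e)\le1$, so at most one element lies outside $F\cup e$. As $Z\neq\emptyset$, we get $L=\{e\}$, and the lemma holds. We may therefore assume that $T^*_e=\{e,f\}$, where $f\in\{u,v\}$. Now $f$ is in a circuit trace contained in $F$, so $f$ is bad. Moreover, by orthogonality, each triangle in $R$ containing $f$ contains $e$. So $e$ is the only element of $L$ that forms a triangle with $f$ and another element of $F$. Thus the bad element $f$ determines $e$, and Lemma~\ref{few} completes the proof.
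\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{structure}]
Take the fan system given by Lemma~\ref{colours}. It has at most $2|Z|\le16s$ colours. An uncovered element of $E(M)-E(N)$ is in $Z$, or is in a discarded fan, or is a labelled element of $L$, or is an unlabelled element of $K$. By Lemma~\ref{leftover}, its dual, and (Z4), the number of such elements is at most
\[
|Z|+4|Z|+66|Z|+4m\le568s+16s=584s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thin} and its dual, Theorem~\ref{structure} applies with $s=77k$. As $16\cdot77\le1250$ and $584\cdot77\le45000$, this proves (i). Part (ii) follows from Lemma~\ref{converse}.
\end{proof}

\section{Detachable pairs}\label{pairsec}

We now prove Theorem~\ref{pairs}. The local arguments with $4$-element circuits are modelled on those in~\cite[Sections~5 and~6]{BST}. Theorem~\ref{main} lets us set aside the configurations that occur only a bounded number of times. We begin with three ways of finding an element to contract.

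\begin{lemma}\label{contract}
Let $M'$ be a $3$-connected matroid with an $N$-labelling $(C,D)$. Suppose that
\begin{enumerate}
\item $Q$ is a fan of length at least four with a labelled internal element, and $y$ is a triad-type end of $Q$ that is in no triangle, or
\item $Q=\{y\}$, where $y\in C$ is in a quad and in no triangle, or
\item $Q$ is a triad that meets $D$ and meets no triangle.
\end{enumerate}
Then $M'/y$ is $3$-connected, and has an $N$-labelling that agrees with $(C,D)$ outside $Q$. In case \textup{(iii)}, this holds for some $y\in Q$.
\end{lemma}

\begin{proof}
In (i), the neighbour of $y$ in $Q$ is in a triangle, so $M'/y$ is $3$-connected by Tutte's Triangle Lemma. Lemma~\ref{slide} gives the labelling. Case (ii) is Lemma~\ref{known}(iv). In (iii), at least two elements of $Q$ have a $3$-connected contraction, by Tutte's Triangle Lemma, and at least two can be put in $C$ by at most one switch. Some element has both properties.
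\end{proof}

If $M$ is a wheel or a whirl, then Theorem~\ref{pairs}(i) holds with $\cP=\{E(M)\}$. For the rest of the section, $M$ is a $3$-connected matroid with no $N$-detachable pair that is not a wheel or a whirl. Fix an $N$-labelling $(C,D)$ with $M/C\del D=N$. Whenever Lemma~\ref{contract} is applied to $M$, we give $M/y$ the resulting labelling. \emph{None of the three hypotheses can then hold in $M/y$}, as otherwise we obtain an $N$-detachable pair. Note also that a fan of $M$ avoiding $y$ is a fan of $M/y$.

By Theorem~\ref{main}, there is a fan system $\cF$ with $t\le1250$ colours that covers all but at most $45000$ labelled elements. Call a triad-type end pair \emph{deficient} if it meets $C$ and avoids $D$, and define deficient triangle-type end pairs dually. By Lemma~\ref{switch}(i), each colour has at most one deficient end pair. A member of $\cF$ is \emph{active} if it has a labelled element and no deficient end pair. In an active member, some end pair or consecutive triple meets both $C$ and $D$. Two active members are \emph{twins} if they have the same length and the same two colours.

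If $F$ has length two and at least five twins, then its union with each twin is a quad. So, by orthogonality,
\begin{equation}\label{leg}
\text{each circuit or cocircuit of size at most four that meets $F$ contains $F$.}
\end{equation}

Let $\cP$ consist of the following maximal fans of $M$:
\begin{enumerate}[label=\rm(\alph*)]
\item those of even length at least four with a labelled internal element, and
\item those of length at most three that are active members of $\cF$ with at least five twins.
\end{enumerate}

\subsection*{The elements not covered by $\cP$}

\begin{lemma}\label{odd}
The maximal fans of odd length at least five with a labelled internal element contain at most $350$ labelled elements in total.
\end{lemma}

\begin{proof}
Let $\cO$ be the collection of such fans whose ends have triad type. By duality, it suffices to show that each member of $\cO$ has at most five labelled elements, and that $|\cO|\le35$. By Lemma~\ref{fans}(ii), we can apply Lemma~\ref{contract}(i) to either end of any member.

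Suppose that $Q=(e_1,\dots,e_n)\in\cO$ has at least six labelled elements. Then $n\ge7$, and $Q-e_1$ is a fan of $M/e_1$ with at least five labelled elements. So $e_n$ is in a triangle of $M/e_1$, and $\{e_1,e_n\}$ is in a $4$-element circuit of $M$. By orthogonality, this circuit is contained in $Q$, contradicting Lemma~\ref{fanend}.

By Lemma~\ref{fans}, each member of $\cO$ shares internal elements with at most six others. So there is a subcollection $\cO'$, with $|\cO'|\ge|\cO|/7$, whose members meet only in ends. We show that no two members of $\cO'$ are disjoint, and that no four have a common end. This implies that $|\cO'|\le5$.

Suppose that $(e_1,\dots,e_n)$ and $(f_1,\dots,f_p)$ are disjoint members. Both $f_1$ and $f_p$ are in triangles of $M/e_1$. By orthogonality, $\{e_1,e_2,f_1,f_2\}$ and $\{e_1,e_2,f_{p-1},f_p\}$ are circuits of $M$. Eliminating $e_1$, and using orthogonality with $\{e_1,e_2,e_3\}$, we find a circuit in $\{f_1,f_2,f_{p-1},f_p\}$. This contradicts Lemma~\ref{fanend}.

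Suppose that $y$ is an end of four members $Q_1,\dots,Q_4$. By orthogonality, $y$ is in no $4$-element circuit. Apply Lemma~\ref{contract}(i) to $Q_1$ and $y$. For $i\in\{2,3\}$, write $Q_i=(y,a_i,b_i,\dots)$. The other end of $Q_i$ is in no triangle of $M/y$, so $Q_i-y$ has no labelled internal element. Hence $a_i$ is the only labelled internal element of $Q_i$. As it is in a triangle of internal elements, $a_i\in D$. By cocircuit elimination, $\{a_2,b_2,a_3,b_3\}$ contains a cocircuit of $M$. This contradicts the dual of Lemma~\ref{switch}(i).
\end{proof}

\begin{lemma}\label{cover}
The collection $\cP$ covers all but at most $2\cdot10^7$ labelled elements.
\end{lemma}

\begin{proof}
Let $F\in\cF$, and let $Q$ be a maximal fan containing $F$. Suppose that $F$ has at least four labelled elements, or that $F$ is active and has either length at least four or at least five twins. We claim that $Q$ is in $\cP$ or is one of the fans in Lemma~\ref{odd}. By Lemma~\ref{fans}(ii), when $|Q|\ge4$, any element of $Q$ that is in both a triangle and a triad is internal.

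If $|F|\ge4$, then $F$ has a labelled internal element, and hence so does $Q$. Assume that $|F|\le3$. If $Q=F$, then $Q\in\cP$. If $|F|=3$ and $|Q|\ge4$, then $F$ contains an internal element of $Q$. By orthogonality, two elements of $F$ are then in both a triangle and a triad, and one of these is labelled. If $|F|=2$ and $|Q|\ge4$, then $F$ lies in a consecutive triple of $Q$ by \eqref{leg}, so one of its two labelled elements is internal.

It remains to exclude the case $|F|=2$ and $|Q|=3$. Write $F=\{a,b\}$, with $a\in C$ and $b\in D$. By duality, we may assume that $Q=F\cup z$ is a triad. As $Q$ is maximal, $a$ is in no triangle, so Lemma~\ref{contract}(ii) applies to $a$. Let $F_1,\dots,F_5$ be twins of $F$. None contains $z$, as each $F\cup F_i$ is a cocircuit. Eliminating $a$ from $Q$ and $F\cup F_i$ gives a cocircuit in $F_i\cup\{b,z\}$, which avoids $b$ by \eqref{leg}. So each $F_i\cup z$ is a triad, and hence $z$ is in no triangle of $M/a$. But $F_1\cup b$ is a triangle of $M/a$, so Lemma~\ref{contract}(i) applies in $M/a$ to the fan $F_1\cup\{b,z\}$ and its end $z$. This contradiction proves the claim.

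Each remaining member of $\cF$ has at most three labelled elements. If it has any, then it has a deficient end pair, or it is active with length at most three and at most four twins. There are at most $t$ members of the first kind. There are at most $5\binom t2$ of the second, as the colours of a member determine the parity of its length. So at most $45000+350+3t+15\binom t2<2\cdot10^7$ labelled elements are not covered by $\cP$.
\end{proof}

\subsection*{Two members of $\cP$}
By Lemma~\ref{fans}, two members of kind (a) can meet only in ends, and a common end has the same type in both. A member $F$ of kind (b) is disjoint from all other members. For $|F|=2$, this follows from \eqref{leg} and maximality. If $F$ is a triad, then it meets no triangle, by maximality. Another triad meeting $F$ would meet one of its end pairs exactly once, and so would meet all five twins, which is impossible. The case of a triangle is dual.

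For each $Q\in\cP$ that is not a triangle, Lemma~\ref{contract} supplies an element $y(Q)\in Q$, and a labelling of $M/y(Q)$ that is unchanged outside $Q$. If $Q$ is of kind (a), then $y(Q)$ is its triad-type end. If $|Q|=2$, then $y(Q)$ is its element in $C$.

\begin{lemma}\label{link}
Let $Q$ and $Q'$ be distinct members of $\cP$, neither a triangle, such that $y(Q)\notin Q'$. Let $y'=y(Q')$ if $Q'$ has even length, and let $y'$ be any element of $Q'$ otherwise. Then $M$ has a $4$-element circuit containing $y(Q)$ and $y'$, with two elements in $Q-Q'$ and two in $Q'-Q$.
\end{lemma}

\begin{proof}
Let $y=y(Q)$. We first show that $y'$ is in a triangle of $M/y$. If $Q'$ is of kind (a), then this follows from Lemma~\ref{contract}(i). If $|Q'|=2$, take a quad that is the union of $Q'$ and a twin avoiding $y$. As $M/y$ is $3$-connected, this quad does not span $y$, so it is a quad of $M/y$. Now use Lemma~\ref{contract}(ii). If $Q'$ is a triad, then it meets a triangle of $M/y$ by Lemma~\ref{contract}(iii). Their union is a $4$-element fan with a labelled internal element. By Lemma~\ref{contract}(i), the remaining element of $Q'$ is also in a triangle of $M/y$.

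As $y'$ is in no triangle of $M$, there is a $4$-element circuit containing $y$ and $y'$. The lemma now follows from orthogonality, \eqref{leg}, and the description of $Q\cap Q'$ above.
\end{proof}

\begin{lemma}\label{union}
If $Q,Q'\in\cP$, then $Q\cup Q'$ is $3$-separating, unless one of them is a triad and the other is a triangle.
\end{lemma}

\begin{proof}
Assume that $Q\neq Q'$. We add the elements of $Q'-Q$ to $Q$ one at a time. Suppose that $Q'$ is a triad and $Q$ is not a triangle. By Lemma~\ref{link}, we can write $Q'=\{a,b,c\}$ with $a,c\in\cl(Q\cup b)$. Adding $b$, $a$, and $c$ in turn changes the connectivity by at most $1$, $0$, and $-1$, as required. By symmetry and duality, we may now assume that both fans have even length. If $|Q'|=2$, then Lemma~\ref{link} and its dual show that the second element added is in both the closure and the coclosure of the preceding set.

So we may assume that both are of kind (a). Write $Q'=(e_1,\dots,e_n)$, where $e_1$ has triangle type. Then $\lambda(Q\cup\{e_1,e_2,e_3\})\le3$. This is clear if $e_1\in Q$. Otherwise it holds because $e_2$ or $e_3$ is in $\cl^*(Q\cup e_1)$, by the dual of Lemma~\ref{link} and orthogonality. Adding $e_4,\dots,e_{n-1}$ does not increase the connectivity. If $e_n\notin Q$, then adding $e_n$ decreases it, by Lemma~\ref{link}. Dually, the lemma holds if $e_1\notin Q$. Finally, if $e_1,e_n\in Q$, then add $e_2,\dots,e_{n-1}$ in order. Only the first step can increase the connectivity, and the last step decreases it.
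\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{pairs}]
By Lemma~\ref{cover}, $\cP$ covers enough elements. By Lemma~\ref{union} and uncrossing, a union of members of $\cP$ is $3$-separating provided that these members do not include both a triad and a triangle. So (i) holds if all members have even length, and (iii) holds if none does.

Otherwise, up to duality, $\cP$ contains a triad $T$ and a member of even length. Let $Q$ be any member of even length, and let $y=y(Q)$. By Lemma~\ref{link}, there are circuits $\{y,h,a,b\}$ and $\{y,h',b,c\}$, where $T=\{a,b,c\}$ and $h,h'\in Q$. If $h=h'$, then eliminating $y$ gives a circuit in $T\cup h$ containing $h$. But $h$ is in a cocircuit disjoint from $T$, namely a triad of $Q$ or the union of $Q$ with a twin. So $h\neq h'$. By orthogonality, $|Q|=4$, and $h$ and $h'$ are its internal elements.

If $\cP$ also contained a triangle $T'$, then, dually, there would be a cocircuit consisting of $h$, the triangle-type end of $Q$, and two elements of $T'$. It would meet $\{y,h,a,b\}$ only in $h$. So $\cP$ contains no triangle, and (ii) holds.
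\end{proof}

\section{Proof of Corollary~\ref{i4c}}\label{i4csec}

Recall that a $3$-connected matroid is \emph{internally $4$-connected} if each of its $3$-separations has a side with exactly three elements.

\begin{proof}[Proof of Corollary~\ref{i4c}]
As $|E(M)|\ge10$, no $3$-separating set of $M$ has four, five, or six elements. So every fan has length at most three, and $M$ is not a wheel or a whirl. By Lemma~\ref{pieces}, no two members of a fan system have the same two colours. With $k$ as in Theorem~\ref{main}, we obtain
\[
|E(M)|-|E(N)|\le45000k+3\binom{1250k}{2}\le(1600k)^2.
\]

For sharpness, let $m\ge5$. Take a complete graph on vertices $v_1,\dots,v_m$, subdivide each edge $v_iv_j$ by a vertex $s_{ij}$, and join a new vertex $h$ to every $s_{ij}$. Call the resulting triangle-free graph $G_m$. Deleting at most three vertices other than $h$ leaves $G_m$ connected. Deleting $h$ and at most two other vertices disconnects it only when these are some $v_i$ and $v_j$, and then there are two components, one being $\{s_{ij}\}$. Hence $M(G_m)$ is internally $4$-connected. It has $3\binom m2$ elements and an $M(K_4)$-minor.

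The triads $(v_is_{ij},\,hs_{ij},\,v_js_{ij})$ partition the edges of $G_m$. Give the end pair containing $v_is_{ij}$ the colour $i$, and the other end pair the colour $j$. Two end pairs of colour $i$ form a $4$-cycle through $v_i$ and $h$, so this is a fan system with $m$ colours that covers every element. By Lemma~\ref{converse}, every detachable set of $M(G_m)$ has size at most $2m$. Taking $N\cong M(K_4)$ completes the proof.
\end{proof}

\end{document}
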